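\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheoremstyle{dashed}{1em}{1em}{\itshape}{}{\bfseries}{. ---}{0.5em}{}
\theoremstyle{dashed}
\newtheorem*{IntroTheorem}{Theorem}
\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}

\newcommand{\parref}[1]{\textbf{\ref{#1}}}
\newcommand{\subsectiondash}[1]{\subsection{#1}\textbf{---}\;}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\GL}{GL}

\title{Unirationality of hypersurfaces via a count of monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short, elementary proof of Cheng's theorem that, over any
algebraically closed field, general hypersurfaces of degree \(d \geq 6\) in
\(\PP^n\) are unirational for \(n \geq 2^{(d-1)2^{d-5}}\). A single count of
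monomials yields both the dominance of the parameterization and the bound.
\end{abstract}
\maketitle

\section*{Introduction}
A hypersurface of fixed degree becomes easier to parameterize as its dimension
grows. Morin proved in \cite{Morin} that a general hypersurface of degree \(d\)
in \(\PP^n\) is unirational when \(n\) is large compared with \(d\), and
Predonzan extended this to complete intersections in \cite{Predonzan}; a modern
account is \cite{PS}, and effective estimates are in \cite{Ramero}. In
characteristic \(0\), the conclusion holds for all smooth hypersurfaces by work
of Harris, Mazur, and Pandharipande in \cite{HMP}, and Beheshti and Riedl show in
\cite{BR} that \(n \geq 2^{d!}\) suffices. For general hypersurfaces, Cheng
lowered the bound to a double exponential in \cite{Cheng}. The aim here is to
give a simpler proof of that result:

\begin{IntroTheorem}
Let \(d \geq 6\) and \(n \geq 2^{(d-1)2^{d-5}}\). Over an algebraically closed
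field of any characteristic, a general hypersurface of degree \(d\) in \(\PP^n\)
is unirational.
\end{IntroTheorem}

This is deduced in \parref{proof-main} from the criterion \parref{criterion}.
Besides standard facts on constructible sets and dimensions of fibres, the proof
uses only that fewer than \(u\) forms of positive degree in \(u\) variables have
a nontrivial common zero.

Cheng's proof, the only earlier one known to me, dominates a complete
intersection by a family of highly tangent lines. The fibres of this family are
again complete intersections, and the argument proceeds by induction on a poset
of multi-degrees. At each stage one shows that the new family is generic, that
it has the expected dimension (using \cite{DM}), and that its residual point map
is dominant. The resulting recursions are then estimated in \cite[\S2]{Cheng} by
means of power series and computer verification.

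The proof below keeps Cheng's basic step, written as a translation, and labels
all the equations that ever arise by a set \(A\) of monomials. Two observations
then replace the rest of the argument. First, where all these equations hold at
once, every translation is zero. Dominance of the entire composite therefore
amounts to removing the monomials in \(A\) from one polynomial by a linear
change of variables, and nothing needs to be known about the intermediate
complete intersections. Second, if \(r\) is the number of steps needed in degree
\(d\), division by \(t_j\) shows that at most \(r+1-j\) of the relevant
monomials have \(t_j\) as their last variable. This is exactly what is needed to
find the change of variables. Summed over \(j\), it also says that degree
\(d+1\) needs at most \(1+\binom{r+1}{2}\) steps, which gives the double
exponential.

The basic step is the residual point map of \cite[1.1 and 1.6]{Cheng}, whose
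classical antecedents in low degree are discussed there. Restricting an equation
to the fibres of projection from a plane is Morin's idea. Exchanging equations
one at a time for equations of lower degree goes back to Sylvester's method of
obliteration in \cite{Sylvester}; see \cite{HS}. The proof of
\parref{normal-form} is the familiar way of finding a linear space in a
hypersurface one vector at a time, and it takes over the role of the dimension
estimate \cite[1.8]{Cheng}. What this note adds is the two observations above.

\section{Rational parameterization}\label{section-construction}
The goal of this section is the unirationality criterion \parref{criterion}.
Fix an algebraically closed field \(\kk\) and a degree \(d \geq 3\).

\subsectiondash{The basic step}\label{basic-step}
Let \(f\) be a form of degree \(d\) vanishing at a vector \(v\), and expand
\[
f(x+tv) = a_0(x) + a_1(x)t + \cdots + a_{d-1}(x)t^{d-1},
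\]
so that \(a_k\) is a form of degree \(d-k\). If
\(a_2(x) = \cdots = a_{d-1}(x) = 0\) and \(a_1(x) \neq 0\), then taking
\(t = -a_0(x)/a_1(x)\) gives a zero of \(f\). Thus the equation labelled by the
monomial \(1\) may be exchanged for the equations of lower degree labelled by
\(t^2, t^3, \ldots\). To repeat this with a system, choose a new direction, ask
that one equation of highest degree be linear along the line through \(x\) in
that direction, and ask that the others vanish on that line identically. The
next definition records the labels.

\subsectiondash{Monomials}\label{monomials}
Define sets \(A_j\) of monomials in \(t_1,\ldots,t_j\) as follows. Put
\(A_0 \coloneqq \{1\}\). For \(j \geq 1\), choose a member
\(\alpha_j \in A_{j-1}\) of least degree and put
\[
A_j \coloneqq
\{\alpha t_j^k : \alpha \in A_{j-1},\ k \geq 0\}
\setminus \{\alpha_j,\ \alpha_j t_j\}.
\]
Let \(A \coloneqq \bigcup_j A_j\). Say that a monomial \emph{ends in} \(t_j\) if
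\(t_j\) is the variable of largest index dividing it.

Step \(j\) deletes \(\alpha_j\) and adds only monomials which end in \(t_j\) and
have degree greater than \(\deg\alpha_j\). In particular, a deleted monomial
never returns, and \(\alpha_jt_j \notin A\). Each \(A_j\) has finitely many
members of least degree. The following steps delete these one by one without
adding any of that degree, after which the least degree goes up. Hence the
degrees of the \(\alpha_j\) are nondecreasing and unbounded, and every member of
\(A\) is eventually deleted:
\[
A = \{\alpha_1,\alpha_2,\ldots\}
\quad\text{and}\quad
A_j \subseteq \{\alpha_{j+1},\alpha_{j+2},\ldots\}.
\]
Set
\[
r = r(d) \coloneqq \#\{\alpha \in A : \deg\alpha \leq d-2\}.
\]
The monomials counted here are \(\alpha_1,\ldots,\alpha_r\), so all members of
\(A_r\) have degree at least \(d-1\). Note that \(r(d+1) \geq r+1\), since
\(t_1^{d-1} \in A_1\).

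The first steps are \(\alpha_1 = 1\), \(\alpha_2 = t_1^2\), and
\(\alpha_3 = t_1^3\), with
\[
A_1 = \{t_1^a : a \geq 2\}
\quad\text{and}\quad
A_2 = \{t_1^at_2^b : a \geq 2,\ b \geq 0\} \setminus \{t_1^2,\ t_1^2t_2\}.
\]
The members of least degree in \(A_3\) are \(t_1^4\), \(t_1^3t_2\), and
\(t_1^2t_2^2\). Thus \(r(d) = 1,2,3,6\) for \(d = 3,4,5,6\).

Both dominance and the dimension bound rest on the following count:

\begin{Lemma}\label{count}
Every member of \(A \setminus \{1\}\) of degree less than \(d\) ends in \(t_j\)
for some \(j \leq r\). For each \(j \leq r\), at most \(r+1-j\) of them end in
\(t_j\).
\end{Lemma}

\begin{proof}
Let \(\mu \in A\) have degree less than \(d\) and end in \(t_j\). It was added
in step \(j\), so \(\deg\alpha_j < \deg\mu \leq d-1\), and hence \(j \leq r\).
Write \(\mu = \alpha t_j^k\) with \(\alpha \in A_{j-1}\) and \(k \geq 1\). The
quotient \(\mu/t_j = \alpha t_j^{k-1}\) is not \(\alpha_j\), because
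\(\alpha_jt_j \notin A\). So it is either \(\alpha_jt_j\) or a member of \(A_j\)
of degree at most \(d-2\). It is therefore one of the \(r+1-j\) monomials
\(\alpha_jt_j, \alpha_{j+1}, \ldots, \alpha_r\).
\end{proof}

A set of monomials obeying such a bound can be removed from any polynomial. Say
that a polynomial \emph{avoids} a set of monomials if each of them has
coefficient zero in it.

\begin{Lemma}\label{normal-form}
Let \(C\) be a set of nonconstant monomials in \(t = (t_1,\ldots,t_u)\) such
that, for each \(j\), at most \(u-j\) members of \(C\) end in \(t_j\). Then for
every \(g \in \kk[t]\), there exists \(\gamma \in \GL_u(\kk)\) such that
\(g(\gamma t)\) avoids \(C\).
\end{Lemma}

\begin{proof}
Choose the columns \(v_1,\ldots,v_u\) of \(\gamma\) in order. In
\(g(t_1v_1 + \cdots + t_uv_u)\), the coefficient of a monomial ending in \(t_j\)
depends only on \(v_1,\ldots,v_j\), and is homogeneous of positive degree in
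\(v_j\). So once independent vectors \(v_1,\ldots,v_{j-1}\) have been chosen,
the members of \(C\) ending in \(t_j\) impose at most \(u-j\) homogeneous
equations on \(v_j\). These have a nonzero solution in any linear complement of
\(\langle v_1,\ldots,v_{j-1}\rangle\), as this has dimension \(u-j+1\).
\end{proof}

\subsectiondash{A rational zero}\label{spaces}
Let \(P\) be the vector space of polynomials of degree less than \(d\) in
\(t = (t_1,\ldots,t_{r+1})\). Let \(P_j \subseteq P\) be the subspace of those
avoiding \(A_j\), and let \(Q \coloneqq \bigcap_j P_j\) be the subspace of those
avoiding \(A\). Writing \(g_\mu\) for the coefficient of \(\mu\) in \(g\), set
\[
Q^\circ \coloneqq
\{g \in Q : g_{\alpha_jt_j} \neq 0 \;\text{for}\; j = 1,\ldots,r\}.
\]
This open subset of \(Q\) is nonempty, since these \(\alpha_jt_j\) have degree
less than \(d\) and do not lie in \(A\). Iterating the basic step gives a
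formula for a zero of a general member of \(P_j\):

\begin{Lemma}\label{zero}
For each \(0 \leq j \leq r\), there is a rational map
\(\tau_j \colon P_j \dashrightarrow \kk^{r+1}\) satisfying \(g(\tau_j(g)) = 0\),
which is defined and takes the value \(0\) at every point of \(Q^\circ\).
\end{Lemma}

\begin{proof}
Members of \(P_0\) have no constant term, so take \(\tau_0 \coloneqq 0\). Let
\(j \geq 1\), let \(g \in P_j\), and write \(e_j\) for the \(j\)-th standard
basis vector. A monomial \(\alpha \in A_{j-1}\) does not involve \(t_j\), so its
coefficient in a translate \(g(t+se_j)\) is
\[
\sum_{k \geq 0} g_{\alpha t_j^k}\, s^k =
\begin{cases}
g_{\alpha_j} + g_{\alpha_jt_j}\, s & \text{if } \alpha = \alpha_j, \\
0 & \text{otherwise,}
\end{cases}
\]
by the definition of \(A_j\). Taking
\(s \coloneqq -g_{\alpha_j}/g_{\alpha_jt_j}\) therefore gives a rational map
\(P_j \dashrightarrow P_{j-1}\), \(g \mapsto g' \coloneqq g(t+se_j)\). At each
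\(g \in Q^\circ\), this map is defined, with \(s = 0\) and \(g' = g\). By
induction, \(\tau_j(g) \coloneqq se_j + \tau_{j-1}(g')\) has the required
properties.
\end{proof}

\begin{Theorem}\label{criterion}
If \(n > r(d+1)\), then a general hypersurface of degree \(d\) in \(\PP^n\)
containing a fixed \(r(d)\)-plane is unirational.
\end{Theorem}

\begin{proof}
Let \(U = \kk^{r+1} \subset V = \kk^{n+1}\) be the cone over the plane, let
\(G \coloneqq \GL(U)\), and let \(H\) be the vector space of forms of degree
\(d\) on \(V\) that vanish on \(U\). To a triple
\((f,\gamma,x) \in H \times G \times (V \setminus U)\), attach the polynomial
\[
g(t) \coloneqq f(x + \gamma t).
\]
Its part of degree \(d\) is \(f(\gamma t) = 0\), so \(g \in P\). For fixed
\((\gamma,x)\), the linear map \(H \to P\), \(f \mapsto g\), is surjective.
Indeed, in coordinates \(y_0,\ldots,y_n\) dual to a basis of \(V\) beginning
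with \(x, \gamma e_1, \ldots, \gamma e_{r+1}\), a preimage of \(g\) is
\(y_0^d\, g(y_1/y_0,\ldots,y_{r+1}/y_0)\), which lies in \(H\) as it is
divisible by \(y_0\). It follows that
\[
\mathcal{Y} \coloneqq \{(f,\gamma,x) : g \in Q\}
\;\subseteq\;
\mathcal{Z} \coloneqq \{(f,\gamma,x) : g \in P_r\}
\]
are vector bundles over \(G \times (V \setminus U)\), hence irreducible, and
that the condition \(g \in Q^\circ\) defines a dense open subset
\(\mathcal{Y}^\circ \subseteq \mathcal{Y}\).

\textbf{Step 1.} \emph{The variety \(\mathcal{Z}\) dominates}
\(\mathcal{X} \coloneqq \{(f,x) \in H \times (V \setminus U) : f(x) = 0\}\).
The constant term of \(g\) is \(f(x)\), and \(1 \in A\), so forgetting
\(\gamma\) maps \(\mathcal{Y}\) to \(\mathcal{X}\). This projection is
surjective: given \((f,x) \in \mathcal{X}\), the count \parref{count} allows
\parref{normal-form} to be applied to \(f(x+t)\), with \(u = r+1\) and \(C\) the
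set of members of \(A \setminus \{1\}\) of degree less than \(d\), and the
resulting \(\gamma\) gives \(g \in Q\). In particular, \(\mathcal{X}\) is
irreducible. Now \parref{zero} provides a rational map
\[
\varphi \colon \mathcal{Z} \dashrightarrow \mathcal{X},
\qquad
(f,\gamma,x) \mapsto \big(f,\ x + \gamma\,\tau_r(g)\big),
\]
which is defined at every point of \(\mathcal{Y}^\circ\) and agrees there with
the projection. So \(\varphi(\mathcal{Y}^\circ)\) is already dense in
\(\mathcal{X}\), and \(\varphi\) is dominant.

\textbf{Step 2.} \emph{The variety \(\mathcal{Z}\) is rational over \(H\).}
Members of \(A_r\) have degree at least \(d-1\). Hence the condition
\(g \in P_r\) concerns only coefficients of monomials of degree \(d-1\), at most
\(r(d+1) - r\) in number, and each such coefficient is a linear form in \(x\).
For every \((f,\gamma)\), the solutions \(x \in V\) thus form a subspace of
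dimension at least
\[
n + 1 - \big(r(d+1) - r\big) > r+1 = \dim U.
\]
Over the dense open subset of \(H \times G\) where this linear system has
maximal rank, its solutions form a vector bundle, and \(\mathcal{Z}\) restricts
to the nonempty open part where \(x \notin U\). As \(\mathcal{Z}\) is
irreducible and \(G\) is rational, \(\mathcal{Z}\) is birational over \(H\) to
\(H \times \mathbf{A}^m\) for some \(m\).

\textbf{Step 3.} The first two steps give a dominant rational map
\(\psi \colon H \times \mathbf{A}^m \dashrightarrow \mathcal{X}\) over \(H\).
Its image contains the complement of a closed subset
\(W \subset \mathcal{X}\) with \(\dim W < \dim\mathcal{X} = \dim H + n\). For
general \(f \in H\), the fibre \(W_f\) has dimension less than \(n\), and so
does \(U\), since \(r+1 \leq r(d+1) < n\). The image of \(\psi(f,-)\) contains
every point of the cone \(\{f = 0\} \subset V\) outside \(U \cup W_f\). This
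cone has pure dimension \(n\), so it is dominated by \(\mathbf{A}^m\), and hence
so is the corresponding hypersurface in \(\PP^n\).
\end{proof}

\section{Dimension estimates}\label{section-estimates}
To apply \parref{criterion}, it remains to bound \(r(d)\) and to find an
\(r(d)\)-plane in the hypersurface. These come from \parref{count} and
\parref{normal-form}, respectively.

\begin{Lemma}\label{growth}
\(r(d+1) \leq 1 + \binom{r(d)+1}{2}\) for all \(d \geq 3\). Consequently,
\(r(d) < 2 \cdot 2^{2^{d-5}}\) for all \(d \geq 5\).
\end{Lemma}

\begin{proof}
The number \(r(d+1)\) counts the members of \(A\) of degree less than \(d\). By
\parref{count}, there are at most
\(1 + \sum_{j=1}^r (r+1-j) = 1 + \binom{r+1}{2}\) of these. The second statement
follows by induction from \(r(5) = 3 < 4\): if \(r(d) < 2N\) for an integer
\(N \geq 2\), then \(r(d+1) \leq 1 + N(2N-1) < 2N^2\).
\end{proof}

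\begin{Lemma}\label{planes}
If \(n \geq r + \binom{r+d-1}{d-1}\), then every hypersurface of degree \(d\) in
\(\PP^n\) contains an \(r\)-plane.
\end{Lemma}

\begin{proof}
Let \(C\) be the set of all monomials of degree \(d\) in
\(t_1,\ldots,t_{r+1}\). For \(j \leq r+1\), division by \(t_j\) shows that at
most \(\binom{r+d-1}{d-1} \leq n+1-j\) of them end in \(t_j\). Apply
\parref{normal-form}, with \(u = n+1\), to the equation of the hypersurface. It
then vanishes on the span of the first \(r+1\) columns of \(\gamma\).
\end{proof}

\subsectiondash{Proof of the Theorem}\label{proof-main}
Let \(d \geq 6\) and \(N \coloneqq 2^{2^{d-5}} \geq 4\), so that the hypothesis
reads \(n \geq N^{d-1}\). By \parref{growth}, \(r = r(d) \leq 2N-1\) and
\(r(d+1) < 2N^2 < n\). Thus \parref{criterion} applies: in the notation of its
proof, the forms in some dense open subset \(H^\circ \subseteq H\) define
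unirational hypersurfaces.

For every \(k \geq 1\), one has \(r+k \leq 2N + (k-1) \leq N(k+7)/4\). Since
\((k+7)/(4k) \leq 1\) for \(k > 5\),
\[
\binom{r+d-1}{d-1}
= \prod_{k=1}^{d-1} \frac{r+k}{k}
\leq N^{d-1} \prod_{k=1}^{5} \frac{k+7}{4k}
= \frac{792}{1024}\, N^{d-1}.
\]
Also \(r < 2N \leq \frac{8}{1024} N^{d-1}\), so
\(r + \binom{r+d-1}{d-1} < n\). By \parref{planes}, change of coordinates maps
\(\GL(V) \times H\) onto the space of all forms of degree \(d\). The image of
\(\GL(V) \times H^\circ\) is then dense and constructible, so it contains a
dense open set, and each of its members defines a unirational hypersurface.
\qed

\subsectiondash{Complements}\label{complements}
Two remarks, neither needed above, relate this argument to the finer statements
of \cite{Cheng}.

First, \parref{planes} may be replaced by the sharp result
\cite[Th\'eor\`eme 2.1]{DM}, by which a general hypersurface of degree
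\(d \geq 3\) in \(\PP^n\) contains an \(r\)-plane when
\((r+1)(n-r) \geq \binom{r+d}{d}\). For \(d \geq 4\) and \(r = r(d)\), this
inequality gives
\[
n - r \geq \frac{(r+2)(r+3)(r+4)}{24} > 1 + \binom{r}{2} \geq r(d+1) - r,
\]
so it alone implies unirationality. For \(d = 4,5,6\) it reads
\(n \geq 7, 17, 138\), whereas the values listed in \cite[\S2]{Cheng} are
\(9, 22, 160\). For quintics, the bound \(17\) is due to Morin, and the range
\(n \geq 7\) of \parref{criterion} to Conte, Marchisio, and Murre; see
\cite{CMM}.

Second, the argument of \S\parref{section-construction} applies to complete
intersections of multi-degree \((d_1 \leq \cdots \leq d_c)\) with
\(d \coloneqq d_c \geq 3\). Introduce symbols \(z_i\) of degree \(d - d_i\),
write the equations as a single expression \(f = \sum_i z_if_i\), and let
\(A_0 \coloneqq \{z_1,\ldots,z_c\}\) take the place of \(\{1\}\) throughout. The
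coefficient in \(f(x+\gamma t)\) of a monomial of degree \(e\) is still a form of
degree \(d-e\) in \(x\). Let \(r\) and \(r'\) count the members of \(A\) of
degree at most \(d-2\) and at most \(d-1\), respectively. The same proof shows
that a general complete intersection containing a fixed \(r\)-plane is
unirational when \(n > r'\). In Step 3, the dimension \(n\) becomes \(n+1-c\).
This is a lower bound for the dimension of every component of the cone, and it
exceeds \(\dim U\) because the monomials \(z_it_1^{d_i-1} \in A_1\) give
\(r' \geq r+c\).

\end{document}
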